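\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\rk}{\operatorname{rank}}

\title{Set systems with restricted differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a set of $s$ positive integers, and let $\cF$ be a family of subsets of an $n$-element set such that $|A\setminus B|\in L$ for all distinct $A,B\in\cF$. Frankl conjectured in 1985 that $|\cF|\le\binom ns$. We prove this for every $n\ge60s^6$ and every $L$. The same bound holds when the differences are restricted only modulo a prime. We also show that a non-uniform family has at most $\binom ns-n+O(s^6)$ members, which is best possible up to the error term.
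\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a set of $s$ positive integers. A family $\cF$ of subsets of $[n]=\{1,\ldots,n\}$ is \emph{$L$-differencing} if $|A\setminus B|\in L$ for every ordered pair of distinct members $A,B$. If all members have the same size, then only $s$ intersection sizes occur, and the theorem of Ray-Chaudhuri and Wilson~\cite{RW} gives
\begin{equation}\label{eq:conj}
|\cF|\le\binom ns
\end{equation}
for $n\ge2s-1$. With no assumption on the sizes, Frankl~\cite{Frankl} proved in 1985 that
\[
|\cF|\le\binom ns+\binom n{s-1}+\cdots+\binom n0,
\]
and he conjectured that inequality~\eqref{eq:conj} remains true. The family of all $s$-subsets shows that this would be optimal. Liu and Liu~\cite{LiuLiu} removed every second term from Frankl's bound:
\begin{equation}\label{eq:liu}
|\cF|\le\sum_{i=0}^s\binom{n-1}i=\binom ns+\binom n{s-2}+\binom n{s-4}+\cdots.
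\end{equation}
Both general bounds also hold if $L$ consists of $s$ nonzero residues modulo a prime $p$ and the differences are read modulo $p$. Xu and Yip~\cite{XuYip} obtained extensions to prime-power moduli.

The closest earlier work is that of Ge, Xu and Zhao~\cite{GXZ}, who studied the conjecture for a fixed set $L$. By adding a bounded number of points, they pass from restricted differences to restricted Hamming distances. They then apply a theorem of Dong, Gao, Liu, Ouyang and Zhou~\cite{DGLOZ}: a binary code with a fixed set of $s$ distances other than $\{2,4,\ldots,2s\}$ has at most $(\frac s{s+1}+o(1))\binom ns$ words. The error term depends on the distances, so this approach needs $n$ to be large in terms of the elements of $L$. It does not reach families whose differences grow with $n$, as they do for many block designs and codes. Nor does it reach the modular problem, where the differences are unbounded even when $p$ and $L$ are fixed.

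We prove the conjecture with a threshold that is polynomial in $s$ and independent of $L$. Theorem~\ref{thm:main} shows that inequality~\eqref{eq:conj} holds whenever
\[
n\ge60s^6,
\]
both over the integers and modulo any prime. It also shows that, in this range, a family whose sizes are not all equal (or not all congruent) satisfies
\[
|\cF|\le\binom ns-n+57s^6.
\]
Example~\ref{ex:nonuniform} gives such a family with $\binom ns-n+s$ members. Our argument does not decide the conjecture for $2s+2\le n<60s^6$.

One step in the modular case draws on the work of Solymosi and Yip~\cite{SY} on two-distance sets over finite fields. They analyze Blokhuis' refinement~\cite{Blokhuis} of the polynomial method through the weightings of a point set whose low-order moments vanish. Where the real argument uses positive definiteness, they use a rank defect $\rk H-\rk(HH^T)$. We use the same defect modulo a prime. Our argument works one degree below the degree of Frankl's polynomials. Split $\cF$ into layers according to size. Between two different layers at most $s-1$ intersection sizes occur, and this makes certain spaces of moments of order $s-1$ mutually orthogonal. Theorem~\ref{thm:defect} bounds their total dimension by $\binom n{s-1}$ plus a multiple of a rank defect. For a nearly extremal family the defect is small, and Proposition~\ref{prop:dominant} deduces that one layer is dominant.

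It remains to compare what the dominant layer loses with what the other layers gain. Both are controlled by one codimension $r$. The loss is at least $r(n-3s)/s$, and Proposition~\ref{prop:outside} shows that the gain is smaller. The main step there is Proposition~\ref{prop:harmonic}, which bounds the rank of all polynomials of degree at most $s-1$ on a family in terms of the rank of the harmonic ones.
\medskip

Section~\ref{sec:moments} introduces the moment spaces and recovers the uniform bound. Section~\ref{sec:defect} contains the rank-sensitive inequality and produces the dominant layer. The estimates for harmonic polynomials are in Section~\ref{sec:harmonic}, and the constructions are in Section~\ref{sec:examples}. The main theorem is stated and proved in Section~\ref{sec:main}.

\section{Moment spaces and the uniform bound}\label{sec:moments}

We treat the two settings together. Let $K$ be $\mathbb Q$ or $\mathbb F_p$, and let $L\subseteq K\setminus\{0\}$ have $s\ge1$ elements. In the second case $s<p$, so $1,\ldots,s$ are always invertible in $K$. Assume that $n\ge2s-1$. From now on, a family is \emph{$L$-differencing} if the image of $|A\setminus B|$ in $K$ lies in $L$ for all distinct members $A,B$. It is \emph{uniform} if the sizes of its members all have the same image in $K$. Inequalities between sizes always refer to integers.

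We identify sets with their characteristic vectors and write $x^S=\prod_{t\in S}x_t$. Put
\[
V_j=\operatorname{span}_K\{x^S:|S|=j\},\qquad P_j=V_0+\cdots+V_j.
\]
Give $V_j$ the bilinear form $\langle\ ,\ \rangle$ for which the monomials are orthonormal. The \emph{density} of a subspace $T\subseteq V_j$ is
\[
\delta(T)=\frac{j!\,\dim T}{n^j}\le1.
\]
Let $\partial_t=\partial/\partial x_t$ and $\partial=\partial_1+\cdots+\partial_n$. The elements of
\[
W_j=\{q\in V_j:\partial q=0\}
\]
are called \emph{harmonic}. The elementary symmetric polynomial of degree $a$ in the variables indexed by $S$ is denoted by $e_a(S)$.

For a space $V$ of polynomials and a family $\cG$, let $\rho(V,\cG)$ be the dimension of the space of restrictions of $V$ to $\cG$. This rank is monotone and subadditive in both arguments, and it does not change when $K$ is extended.

For $\xi\in K^{\cG}$, define
\[
M_j\xi=\sum_{|S|=j}\Bigl(\sum_{A\in\cG,\ A\supseteq S}\xi(A)\Bigr)x^S\in V_j.
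\]
For every $B\subseteq[n]$ and $q\in V_j$ we have
\begin{equation}\label{eq:moments}
(M_j\xi)(B)=\sum_{A\in\cG}\xi(A)\binom{|A\cap B|}j,
\qquad
\langle M_j\xi,q\rangle=\sum_{A\in\cG}\xi(A)q(A).
\end{equation}
The $j$-th \emph{moment space} of $\cG$ is
\[
T_j(\cG)=\{M_j\xi:\xi\in K^{\cG},\ M_0\xi=\cdots=M_{j-1}\xi=0\}.
\]
Computing the rank of $\xi\mapsto(M_0\xi,\ldots,M_j\xi)$ in two ways gives
\begin{equation}\label{eq:hilbert}
\rho(P_j,\cG)=\sum_{i=0}^j\dim T_i(\cG).
\end{equation}

The results of this section are essentially standard. We include proofs because they are needed in every characteristic greater than $s$.

\begin{lemma}\label{lem:basic}
Let $\cG$ be a family of subsets of $[n]$.
\begin{enumerate}
\item[\textup{(i)}] For $j\ge1$ and $t\in[n]$, we have $\partial_tT_j(\cG)\subseteq T_{j-1}(\cG)$.
\item[\textup{(ii)}] If $\cG$ is uniform, then $T_j(\cG)\subseteq W_j$.
\item[\textup{(iii)}] If $\cG$ is $L$-differencing, then $|\cG|=\rho(P_s,\cG)$. Equivalently, $M_0\xi=\cdots=M_s\xi=0$ only for $\xi=0$.
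\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $M_i\xi=0$ for $i<j$. Let $\xi'$ agree with $\xi$ on the members containing $t$ and vanish on the others. The coefficient of $x^S$ in $M_{|S|}\xi'$ is the sum of $\xi(A)$ over $A\supseteq S\cup\{t\}$. Hence $M_i\xi'=0$ for $i<j-1$, and $M_{j-1}\xi'=\partial_tM_j\xi$. This proves (i).

If all sizes equal $k$ in $K$, then $\partial M_j\xi=(k-j+1)M_{j-1}\xi$ for $j\ge1$, which gives (ii).

For $B\in\cG$, the multilinear reduction of $\prod_{\ell\in L}\bigl(\sum_{t\notin B}x_t-\ell\bigr)$ lies in $P_s$. It is nonzero at $B$ and zero at every other member of $\cG$. This gives (iii).
\end{proof}

Order the $j$-subsets of $[n]$ colexicographically. The \emph{leading set} of a nonzero $q\in V_j$ is the largest $S$ such that $x^S$ occurs in $q$. The nonzero elements of a subspace $T$ have exactly $\dim T$ different leading sets. Call $\{t_1<\cdots<t_j\}$ a \emph{ballot set} if $t_a\ge2a$ for all $a$. By the ballot theorem, there are $\binom nj-\binom n{j-1}$ such sets for $j\le s$. The next description of $W_j$ is well known; compare~\cite{HR,Filmus}.

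\begin{lemma}\label{lem:ballot}
Let $0\le j\le s$. Then $\dim W_j=\binom nj-\binom n{j-1}$, and the leading sets of $W_j$ are the ballot sets. Moreover, $W_j$ is spanned by the products
\begin{equation}\label{eq:product}
(x_{t_1}-x_{u_1})\cdots(x_{t_j}-x_{u_j})
\end{equation}
with $2j$ distinct indices.
\end{lemma}

\begin{proof}
We may assume that $j\ge1$. Let $S$ and $R$ be disjoint sets of sizes $j-1$ and $j$, and put $w_i=e_i(S)e_{j-1-i}(R)$, with $w_{-1}=0$. Then
\[
\partial\bigl(e_i(S)e_{j-i}(R)\bigr)=(j-i)w_{i-1}+(i+1)w_i
\qquad(0\le i\le j-1).
\]
By induction every $w_i$ lies in $\partial V_j$, including $w_{j-1}=x^S$. Thus $\partial V_j=V_{j-1}$, and the dimension formula follows.

Each product~\eqref{eq:product} is harmonic. For a ballot set $\{t_1<\cdots<t_j\}$, let $u_a$ be the $a$-th smallest element of its complement. Then $u_a<t_a$, so the product has the given ballot set as its leading set. Comparing dimensions proves the remaining assertions.
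\end{proof}

We now recover the uniform bound of~\cite{RW} and its modular form (see~\cite{FW,ABS}), keeping track of the deficit in the top degree.

\begin{proposition}\label{prop:uniform}
Let $\cG$ be uniform and $L$-differencing. Then
\[
|\cG|\le\binom n{s-1}+\dim T_s(\cG)
=\binom ns-\dim\bigl(W_s/T_s(\cG)\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic} and equation~\eqref{eq:hilbert}, $|\cG|\le\sum_{j<s}\dim W_j+\dim T_s(\cG)$. Now apply Lemma~\ref{lem:ballot}.
\end{proof}

Passing to leading sets turns derivatives into shadows. This familiar device gives two inequalities between consecutive degrees.

\begin{lemma}\label{lem:shadow}
Let $s\ge2$. Let $T\subseteq V_s$ and $T'\subseteq V_{s-1}$ be subspaces with $\partial_tT\subseteq T'$ for every $t$.
\begin{enumerate}
\item[\textup{(i)}] We have $\delta(T)\le\delta(T')^{s/(s-1)}$.
\item[\textup{(ii)}] Suppose that $T\subseteq W_s$ and that $T'$ is a subspace of codimension $r\ge1$ in $W_{s-1}$. Then
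\[
\dim(W_s/T)\ge\max\Bigl\{n-3s,\ \frac{r(n-3s)}s\Bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is the leading set of $q$ and $t\in S$, then $S\setminus\{t\}$ is the leading set of $\partial_tq$. So every $(s-1)$-subset of a leading set of $T$ is a leading set of $T'$.

Let $X\subseteq[n]^s$ consist of all orderings of the leading sets of $T$. Then $|X|=s!\dim T$, and deleting any one coordinate maps $X$ to a set of size at most $(s-1)!\dim T'$. The Loomis--Whitney inequality~\cite{LW} says that $|X|^{s-1}$ is at most the product of the sizes of these $s$ images. This proves (i).

In (ii), exactly $r$ ballot sets $S$ of size $s-1$ are not leading sets of $T'$. For each of them there are at least $n-3s$ elements $t\ge2s$ outside $S$. Every such $S\cup\{t\}$ is a ballot set and is not a leading set of $T$. An $s$-set arises in this way at most $s$ times, and both bounds follow.
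\end{proof}

\section{A rank-sensitive inequality for the layers}\label{sec:defect}

Let $\cF$ be an $L$-differencing family. For $k\in K$, let $\cF_k$ consist of the members whose size equals $k$ in $K$. The nonempty families $\cF_k$ are the \emph{layers} of $\cF$. Since
\begin{equation}\label{eq:sizes}
|B|-|A|=|B\setminus A|-|A\setminus B|,
\end{equation}
any two sizes differ by an element of $L-L$. Hence there are at most $s^2$ layers.

\begin{lemma}\label{lem:cross}
If $s=1$, then $\cF$ is uniform. If $s\ge2$, then every polynomial in $T_{s-1}(\cF_k)$ vanishes on $\cF\setminus\cF_k$, and the spaces $T_{s-1}(\cF_k)$ of different layers are orthogonal.
\end{lemma}

\begin{proof}
Let $A\in\cF_k$ and $B\in\cF_{k+d}$, where $d\ne0$. By equation~\eqref{eq:sizes}, $|A\setminus B|$ lies in $L\cap(L-d)$. A nonempty finite subset of $\mathbb Q$, or a nonempty proper subset of $\mathbb F_p$, is not invariant under any nonzero translation. Therefore $|L\cap(L-d)|\le s-1$. For $s=1$, no such pair $A,B$ exists.

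Let $s\ge2$ and fix $B$. As $A$ runs through $\cF_k$, the number $|A\cap B|=|A|-|A\setminus B|$ takes at most $s-1$ values in $K$. Choose a monic polynomial of degree $s-1$ vanishing at these values, and write it as
\[
g(z)=(s-1)!\binom z{s-1}+\sum_{i<s-1}c_i\binom zi.
\]
If $\xi\in K^{\cF_k}$ satisfies $M_i\xi=0$ for $i<s-1$, then equation~\eqref{eq:moments} gives
\[
0=\sum_{A\in\cF_k}\xi(A)g(|A\cap B|)=(s-1)!\,(M_{s-1}\xi)(B).
\]
This is the vanishing statement. Orthogonality follows from it and the second identity in equation~\eqref{eq:moments}.
\end{proof}

Over $\mathbb Q$, orthogonal subspaces are independent. Over $\mathbb F_p$ they may share isotropic vectors. As in~\cite[Theorem~2.2]{SY}, we measure this by a rank defect.

\begin{theorem}\label{thm:defect}
Let $s\ge2$, and let $\cF$ be an $L$-differencing family with $m\ge1$ layers. Choose a basis of each space $T_{s-1}(\cF_k)$, and let $H$ be the matrix whose rows are the coefficient vectors of all these basis elements. Then
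\[
\sum_k\dim T_{s-1}(\cF_k)\le\binom n{s-1}+(m-1)\bigl(\rk H-\rk(HH^T)\bigr).
\]
\end{theorem}

\begin{proof}
Write $E_k=T_{s-1}(\cF_k)$, and let $E=\sum_kE_k$ be the row space of $H$. Then
\begin{equation}\label{eq:radical}
\rk H-\rk(HH^T)=\dim(E\cap E^\perp).
\end{equation}
By Lemma~\ref{lem:cross}, the matrix $HH^T$ is block diagonal. The block of $E_k$ has rank $\dim E_k-\dim(E_k\cap E_k^\perp)$. The same lemma gives $E_k\cap E_k^\perp\subseteq E\cap E^\perp$. Summing over the layers, we obtain
\[
\sum_k\dim E_k\le\rk(HH^T)+m\bigl(\rk H-\rk(HH^T)\bigr).
\]
The result follows because $\rk H\le\binom n{s-1}$.
\end{proof}

When $\cF$ is close to the conjectured bound, $H$ has nearly full column rank, and so the defect is small. Convexity then singles out one layer.

\begin{proposition}\label{prop:dominant}
Let $s\ge2$ and $n\ge60s^6$. If $\cF$ is $L$-differencing and $|\cF|\ge\binom ns-n$, then some layer satisfies $\delta(T_{s-1}(\cF_k))\ge1/2$.
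\end{proposition}

\begin{proof}
Put $\alpha_k=\delta(T_{s-1}(\cF_k))$, $\beta_k=\delta(T_s(\cF_k))$ and $\varepsilon=2s^3/n$. There are at most $s^2$ layers, and $n\le\binom n{s-1}$. Proposition~\ref{prop:uniform} therefore gives
\[
\sum_k\dim T_s(\cF_k)\ge\binom ns-(s^2+1)\binom n{s-1}.
\]
Consequently,
\[
\sum_k\beta_k\ge1-\frac{s^2}{2n}-\frac{s(s^2+1)}n\ge1-\varepsilon.
\]

The sum of the spaces $T_s(\cF_k)$ is direct. Indeed, suppose that $\sum_kM_s\xi_k=0$, where $\xi_k$ is supported on $\cF_k$ and $M_i\xi_k=0$ for $i<s$. Lemma~\ref{lem:basic}(iii), applied to $\cF$, gives $\sum_k\xi_k=0$, so every $\xi_k$ is zero.

This direct sum has density at least $1-\varepsilon$, and each $\partial_t$ maps it into $E=\sum_kT_{s-1}(\cF_k)$. By Lemma~\ref{lem:shadow}(i), $\delta(E)\ge1-\varepsilon$, and hence $\delta(E^\perp)\le\varepsilon$. Theorem~\ref{thm:defect} and equation~\eqref{eq:radical} now give
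\[
\sum_k\alpha_k\le1+s^2\varepsilon.
\]
Let $\alpha=\max_k\alpha_k$. Applying Lemma~\ref{lem:shadow}(i) to each layer, we get
\[
1-\varepsilon\le\sum_k\alpha_k^{s/(s-1)}\le\alpha^{1/(s-1)}(1+s^2\varepsilon).
\]
Thus $\alpha\ge\bigl(1-(s^2+1)\varepsilon\bigr)^{s-1}\ge1-s^3\varepsilon\ge1/2$.
\end{proof}

\section{Families of small harmonic rank}\label{sec:harmonic}

By Lemma~\ref{lem:cross}, many harmonic polynomials of degree $s-1$ vanish outside the dominant layer. We show here that this limits the number of members outside it. In this section $s\ge2$, $n\ge60s^6$ and $j=s-1$.

\subsection{Comparing ranks}

We use the following observation twice. Keep a random set of rows and a random set of columns of a nonsingular $h\times h$ matrix, not necessarily independently. Suppose that each row is kept with probability at least $a$ and each column with probability at least $b$. Then, for some outcome, the remaining submatrix has rank at least
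\begin{equation}\label{eq:sampling}
(a+b-1)h.
\end{equation}
This holds because deleting one row or column lowers the rank by at most one.

\begin{lemma}\label{lem:step}
If every member of $\cG$ has at least $i+1$ elements, then
\[
\rho(V_i,\cG)\le3(i+1)\,\rho(V_{i+1},\cG).
\]
\end{lemma}

\begin{proof}
Put $h=\rho(V_i,\cG)$. In the matrix $(x^S(B))$, with rows $B\in\cG$ and columns $S$ of size $i$, choose a nonsingular $h\times h$ submatrix. Let $R$ contain each point of $[n]$ independently with probability $\theta=i/(i+1)$. Keep the columns with $S\subseteq R$ and the rows with $B\not\subseteq R$. By the bound~\eqref{eq:sampling}, for some $R$ the remaining rank is at least
\[
(\theta^i-\theta^{i+1})h\ge\frac h{3(i+1)},
\]
where $0^0=1$. Let $\lambda=\sum_{t\notin R}z_tx_t$, where the $z_t$ are indeterminates adjoined to $K$. Then $\lambda(B)\ne0$ for every remaining row, and $\lambda x^S$ is multilinear and homogeneous of degree $i+1$ for every remaining column. Multiplying the rows by the values $\lambda(B)$ preserves the rank, and the lemma follows.
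\end{proof}

For a uniform family, this loss is incurred at most once.

\begin{lemma}\label{lem:layer}
If $\cG$ is uniform and all its members have at least $j$ elements, then
\[
\rho(P_j,\cG)\le3s\,\rho(V_j,\cG).
\]
\end{lemma}

\begin{proof}
Let $k\in K$ be the common size. For $|S|=i$, the identity
\[
(k-i)x^S=\sum_{t\notin S}x^{S\cup\{t\}}
\]
holds on $\cG$. So the restrictions of $V_i$ are contained in those of $V_{i+1}$ unless $i=k$ in $K$. At most one $i\in\{0,\ldots,j-1\}$ is exceptional in this sense. If there is none, then $\rho(P_j,\cG)=\rho(V_j,\cG)$. If $c$ is exceptional, then $P_j$ and $V_c+V_j$ have the same restrictions, and Lemma~\ref{lem:step} gives
\[
\rho(V_c,\cG)\le3(c+1)\rho(V_{c+1},\cG)\le3j\,\rho(V_j,\cG).
\]
Since $3j+1\le3s$, the proof is complete.
\end{proof}

The products~\eqref{eq:product} vanish on all sets with fewer than $j$ or more than $n-j$ elements. Once those sets are excluded, harmonic polynomials control the rank of all of $P_j$.

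\begin{proposition}\label{prop:harmonic}
Let $\cG$ be a union of at most $s^2$ uniform families, and suppose that $j\le|B|\le n-j$ for every $B\in\cG$. Then
\[
\rho(P_j,\cG)\le13s^3\rho(W_j,\cG).
\]
\end{proposition}

\begin{proof}
Put $r=\rho(W_j,\cG)$. Let $\cG_1$ consist of the members with $|B|\le n/(2s)$, let $\cG_2$ consist of those with $n-|B|\le n/(2s)$, and let $\cG_3$ be the rest.

Choose $\rho(V_j,\cG_1)$ members of $\cG_1$ whose evaluation functionals on $V_j$ are independent. A random $j$-set misses any given one of them with probability at least $1/2$. Hence some $U=\{u_1,\ldots,u_j\}$ misses at least half of them. On sets disjoint from $U$, a monomial $x_{t_1}\cdots x_{t_j}$ is zero if it involves a variable from $U$, and otherwise it agrees with the product~\eqref{eq:product}. Therefore $\rho(V_j,\cG_1)\le2r$. Applying Lemma~\ref{lem:layer} to each uniform part gives
\[
\rho(P_j,\cG_1)\le6s^3r.
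\]
The substitution $x_t\mapsto1-x_t$ for all $t$ preserves $P_j$ and uniformity, and it preserves $W_j$ by Lemma~\ref{lem:ballot}. So the same bound holds for $\cG_2$.

It remains to show that $h=\rho(P_j,\cG_3)$ is at most $2s^2r$, since $12s^3+2s^2\le13s^3$. Choose a nonsingular $h\times h$ submatrix of $(x^S(B))$, where now $B\in\cG_3$ and $|S|\le j$. Let $(U,Y)$ be a uniformly random pair of disjoint sets with $|U|=j$ and $|Y|=8s^2$, and put $R=[n]\setminus(U\cup Y)$. Keep the columns with $S\subseteq R$ and the rows satisfying
\begin{equation}\label{eq:mixed}
|Y\cap B|\ge j,\qquad|Y\setminus B|\ge j.
\end{equation}
A column is deleted with probability at most $9s^3/n\le1/4$. Each of the two cardinalities in condition~\eqref{eq:mixed} is hypergeometric, with mean $\mu\ge4s$ and variance at most $\mu$. By Chebyshev's inequality, it is less than $j$ with probability at most
\[
\frac\mu{(\mu-s+2)^2}\le\frac{4s}{(3s+2)^2}\le\frac18.
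\]
The bound~\eqref{eq:sampling} provides $U$ and $Y$ for which the remaining rank is at least $h/2$.

Divide the remaining rows into $s$ classes according to $|B\cap U|\in\{0,\ldots,j\}$. On one class $\cG'$, the monomials $x^S$ with $S\subseteq R$ and $|S|\le j$ have rank at least $h/(2s)$. For such a set $S$, with $|S|=i$, put
\[
q_S=\sum_{a=0}^i(-1)^a\binom ja^{-1}e_a(U)\,e_{i-a}(S)\in V_i.
\]
The coefficient of $e_a(U)e_{i-a-1}(S)$ in $\partial q_S$ is
\[
(-1)^a\left((a+1)\binom ja^{-1}-(j-a)\binom j{a+1}^{-1}\right)=0,
\]
so $q_S$ is harmonic. Each $e_a(U)$ is constant on $\cG'$. Thus, on $\cG'$, the polynomial $q_S$ equals $x^S$ plus a linear combination of monomials indexed by proper subsets of $S$. It follows that the $q_S$ span the same space of functions on $\cG'$ as the $x^S$. In particular, for some $i\le j$, the polynomials $q_S$ with $|S|=i$ have rank at least $h/(2s^2)$ on $\cG'$.

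Let $\varphi$ be the linear combination, with independent indeterminate coefficients, of all products of $j-i$ differences $x_t-x_u$ on disjoint pairs in $Y$. By condition~\eqref{eq:mixed}, $\varphi$ is nonzero at every member of $\cG'$. The polynomials $\varphi$ and $q_S$ are harmonic and have no variable in common, so $\varphi q_S$ lies in $W_j$ over the extended field. Hence $r\ge h/(2s^2)$, as required.
\end{proof}

\subsection{From rank to size}

We now go up by one degree. The factor $13s^3$ must be kept out of the main term, and we arrange this by discarding $j$ variables.

\begin{proposition}\label{prop:size}
Let $\cG$ be $L$-differencing, with $j\le|B|\le n-j$ for all $B\in\cG$. If $\rho(W_j,\cG)\le r$, then
\[
|\cG|\le\frac rs\,(j!\,r)^{1/j}+13s^4r.
\]
\end{proposition}

\begin{proof}
Put $h=\rho(P_j,\cG)$. By Proposition~\ref{prop:harmonic}, $h\le13s^3r$. Fix a set $U=\{u_1,\ldots,u_j\}$. Let $T\subseteq T_s(\cG)$ and $T'\subseteq T_j(\cG)$ be the subspaces of polynomials involving no variable from $U$. Then $\partial_tT\subseteq T'$ for all $t$. Also, $T$ is the common kernel of the $j$ maps $\partial_u\colon T_s(\cG)\to T_j(\cG)$ with $u\in U$, and $\dim T_j(\cG)\le h$. Therefore
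\[
|\cG|=h+\dim T_s(\cG)\le sh+\dim T.
\]

We claim that $\dim T'\le r$. Let $q\in T'$, and let $S=\{t_1,\ldots,t_j\}$ be disjoint from $U$. The inner product of $q$ with the product~\eqref{eq:product} is the coefficient of $x^S$ in $q$. So $q$ is determined by the functional $\langle q,\cdot\rangle$ on $W_j$. By equation~\eqref{eq:moments}, this functional is a linear combination of evaluations at members of $\cG$. These evaluations span a space of dimension at most $r$, which proves the claim.

Lemma~\ref{lem:shadow}(i) now gives $s!\dim T\le(j!\,r)^{s/j}$, that is, $\dim T\le\frac rs(j!\,r)^{1/j}$.
\end{proof}

\section{Extremal and nearly extremal families}\label{sec:examples}

In this section $s\ge2$ and $L=\{1,\ldots,s\}$. The family of all $s$-subsets of $[n]$ is $L$-differencing and has $\binom ns$ members. A local change makes it non-uniform at a cost of about $n$ members.

\begin{example}\label{ex:nonuniform}
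Fix a set $B$ of size $s-1$. Let $\cF$ consist of $B$ and all $s$-sets $A$ not containing $B$. For these sets, $1\le|B\setminus A|\le s-1$ and $|A\setminus B|=|B\setminus A|+1$. Thus $\cF$ is $L$-differencing and non-uniform, and
\[
|\cF|=\binom ns-(n-s+1)+1=\binom ns-n+s.
\]
\end{example}

Modulo a prime, the sizes in an extremal family may be congruent without being equal.

\begin{example}\label{ex:modular}
Let $p>s$, and let $n>2s+1$ satisfy $n\equiv2s+1\pmod p$. Take the sets $A\cup\{n\}$, where $A$ is an $s$-set not containing $n$, together with the sets $[n]\setminus B$, where $B$ is an $s$-set containing $n$. Within each of the two types, all differences lie in $L$. Between the types,
\[
\bigl|(A\cup\{n\})\setminus([n]\setminus B)\bigr|=|A\cap B|+1\in L.
\]
The reverse difference is congruent to this one, because $s+1\equiv n-s\pmod p$. We obtain an $L$-differencing family over $\mathbb F_p$ with $\binom ns$ members, of sizes $s+1$ and $n-s$.
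\end{example}

\section{Frankl's bound for \texorpdfstring{$n\ge60s^6$}{large n}}\label{sec:main}

We can now prove the main result. Frankl's conjecture is the case $K=\mathbb Q$ of part (i).

\begin{theorem}\label{thm:main}
Let $K$ be $\mathbb Q$ or $\mathbb F_p$, let $L\subseteq K\setminus\{0\}$ have $s\ge1$ elements, and let $n\ge60s^6$. Let $\cF$ be an $L$-differencing family of subsets of $[n]$.
\begin{enumerate}
\item[\textup{(i)}] We have $|\cF|\le\binom ns$.
\item[\textup{(ii)}] If $\cF$ is not uniform, then $|\cF|\le\binom ns-n+57s^6$.
\end{enumerate}
\end{theorem}

We first bound the part of $\cF$ outside a given layer, and then take that layer to be the dominant one.

\subsection{The members outside one layer}

\begin{proposition}\label{prop:outside}
Let $s\ge2$, $n\ge60s^6$ and $j=s-1$. Let $\cF_k$ be a layer of an $L$-differencing family $\cF$, and let $r$ be the codimension of $T_j(\cF_k)$ in $W_j$. Then
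\[
|\cF\setminus\cF_k|\le\frac rs\,(j!\,r)^{1/j}+14s^4r.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cross}, $\rho(W_j,\cF\setminus\cF_k)\le r$. So Proposition~\ref{prop:size} applies to the members $B\in\cF\setminus\cF_k$ with $j\le|B|\le n-j$. Call the other members of $\cF\setminus\cF_k$ \emph{extreme}. Since $4s\le s^4$, it suffices to show that there are at most $4sr$ of them.

Let $\cS$ be the family of $j$-sets that contain an extreme member or the complement of one. We claim that no monomial $x^S$ with $S\in\cS$ occurs in an element of $T_j(\cF_k)$. Let $\xi\in K^{\cF_k}$ satisfy $M_i\xi=0$ for $i<j$, and let $B$ be extreme. As $0\notin L$, no member of $\cF$ contains another. If $S\supseteq B$, then no $A\in\cF_k$ contains $S$, and the coefficient of $x^S$ in $M_j\xi$ is zero. If $S\supseteq[n]\setminus B$, then every $A\in\cF_k$ meets $S$, so $\prod_{t\in S}(1-x_t)$ vanishes on $\cF_k$. Expand this product and sum its values against $\xi$. The terms of degree less than $j$ contribute zero, so the coefficient of $x^S$ in $M_j\xi$ is again zero.

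In particular, no set in $\cS$ is a leading set of $T_j(\cF_k)$. By Lemma~\ref{lem:ballot}, at most $r$ sets in $\cS$ are ballot sets. This remains true after any relabeling of $[n]$. Under a random relabeling, a given $j$-set becomes a ballot set with probability $1-j/(n-j+1)\ge1/2$. Hence $|\cS|\le2r$.

For $i<j$, double counting shows that the number of $i$-sets all of whose $j$-element supersets lie in $\cS$ is at most
\[
|\cS|\binom ji\Big/\binom{n-i}{j-i}\le|\cS|.
\]
Every extreme member, or its complement, is such a set. There are therefore at most $2j|\cS|\le4sr$ extreme members.
\end{proof}

\subsection{Comparing the loss with the gain}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By Lemma~\ref{lem:cross}, $s\ge2$. Put $j=s-1$. We may assume that $|\cF|\ge\binom ns-n$. Let $\cF_k$ be the layer given by Proposition~\ref{prop:dominant}, and let $r$ be the codimension of $T_j(\cF_k)$ in $W_j$. Then
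\begin{equation}\label{eq:half}
j!\,r\le n^j/2.
\end{equation}
Since $\cF\ne\cF_k$, Proposition~\ref{prop:outside} shows that $r\ge1$. Proposition~\ref{prop:uniform} and Lemma~\ref{lem:shadow}(ii) bound $|\cF_k|$. Adding the bound of Proposition~\ref{prop:outside}, we obtain
\begin{equation}\label{eq:balance}
|\cF|\le\binom ns-\max\Bigl\{n-3s,\ \frac{r(n-3s)}s\Bigr\}
+\frac rs\,(j!\,r)^{1/j}+14s^4r.
\end{equation}

Suppose first that $r\ge4s^2$. Since $(1-\frac1{2s})^j\ge\frac12$, inequality~\eqref{eq:half} gives $(j!\,r)^{1/j}\le n(1-\frac1{2s})$. Also, $14s^4+3\le15s^4\le n/(4s^2)$. Inequality~\eqref{eq:balance} then yields
\[
|\cF|\le\binom ns-r\Bigl(\frac n{2s^2}-14s^4-3\Bigr)
\le\binom ns-\frac{rn}{4s^2}\le\binom ns-n.
\]

Now suppose that $r\le4s^2-1$. Then $\frac rs(j!\,r)^{1/j}\le r^2\le16s^4$, and inequality~\eqref{eq:balance} yields
\[
|\cF|\le\binom ns-n+3s+16s^4+14s^4(4s^2-1)\le\binom ns-n+57s^6.\qedhere
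\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
If $\cF$ is uniform, apply Proposition~\ref{prop:uniform}. Otherwise part (ii) gives $|\cF|<\binom ns$, because $n\ge60s^6$.
\end{proof}

\section{Concluding remarks}

For $n\ge60s^6$, none of the lower-order terms in inequality~\eqref{eq:liu} is needed, and every family of size $\binom ns$ is uniform. Over the integers, the extremal families are therefore those that attain the Ray-Chaudhuri--Wilson bound. Example~\ref{ex:modular} shows that there are others modulo a prime.

For $2s-1\le n\le2s+1$, inequality~\eqref{eq:conj} follows from Sperner's theorem. The range $2s+2\le n<60s^6$ is not covered here. We have not optimized the exponent $6$. However, the gain from convexity in Lemma~\ref{lem:shadow}(i) is only of relative order $1/s$, so a threshold linear in $s$ seems to need another idea. It would also be interesting to know whether the error term $57s^6$ in Theorem~\ref{thm:main}(ii) can be replaced by $s$, which would make Example~\ref{ex:nonuniform} exactly optimal.

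\end{document}
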